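\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\SO}{\mathcal{O}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FN}{\mathfrak{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\slv}{\operatorname{SL}(V)}
\newcommand{\git}{/\!\!/}
\newcommand{\too}{\longrightarrow}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
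\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Tensors with values in a coherent sheaf]
{Stable tensors with values in an arbitrary coherent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective scheme over a base $S$ of any characteristic, and let $D$ be a coherent sheaf on $X$, flat over $S$. We construct the moduli space of semistable tensors $E^{\otimes s}\to D$, where $E$ is a coherent sheaf of any dimension. It is separated, and its irreducible components are projective over $S$. The whole space is projective if $s=1$, or if no fiber of $D$ has an associated point of dimension smaller than both $\dim E$ and the degree of the stability parameter. This condition is sharp. As an application we obtain projective moduli spaces of orthogonal and symplectic sheaves on Cohen-Macaulay schemes, possibly reducible or nonreduced.
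\end{abstract}

\maketitle

Let $X$ be a projective scheme. By the work of Simpson \cite{Si} and Langer \cite{La1,La2}, semistable sheaves on $X$ have a projective moduli space, with no assumption on $X$, on the characteristic or on the dimension of the sheaves. For sheaves carrying a multilinear form the known theorems are more restrictive.

A \textit{tensor} consists of a coherent sheaf $E$ and a nonzero homomorphism
$$
\varphi:E^{\otimes s}\too D
$$
to a fixed sheaf $D$. G\'omez and Sols defined semistability of tensors with respect to a positive polynomial $\delta$. They constructed a projective moduli space when $X$ is a smooth complex variety and $D$ is locally free \cite[Theorem 1.8]{G-S}, extending Schmitt's construction on curves \cite{Sch1}. Singular varieties were considered by Bhosle \cite{Bh}, and positive characteristic in \cite{GLSS}. The most general version known to us is due to Langer \cite[Theorem 3.5]{La3}. He works over a base, takes $E$ and $D$ pure of the same dimension as the fibers of $X$, and assumes that these fibers are either integral or of dimension one.

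Targets with torsion occur in the framed modules of Huybrechts and Lehn \cite{H-L1}, where $s=1$ and $X$ is smooth. In that case $E$ may have torsion too, but this torsion embeds in $D$ and is therefore under control. For $s\geq 2$ there is no such embedding. Beck \cite{Be} has studied vector bundles on a smooth curve with an additional decoration at a point.

In this paper $X$ is any projective scheme over a base, $D$ is any flat family of coherent sheaves, $E$ has any dimension $d$, and $\delta$ is any positive polynomial. We prove that the moduli space always exists, that it is separated, and that its irreducible components are projective (theorem \ref{mainthm}). The whole space is projective if $s=1$, or if the fibers of $D$ have no associated point of dimension less than
$$
e=\min\{\deg\delta,\,d\}.
$$
In particular, Langer's theorem holds for reducible and nonreduced schemes of every dimension, and framed modules have projective moduli spaces on every projective scheme.

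One would like to have projectivity with no hypothesis at all, but this is false. Suppose that the base is an algebraically closed field, that $s\geq2$, and that $D$ has an associated point of dimension $d$. We show that the moduli spaces are projective for all Hilbert polynomials of degree $d$ \textit{if and only if} $D$ has no associated point of dimension less than $e$.

We use the parameter space and the polarization of \cite{G-S}, but we do not determine all the GIT-semistable points, and we do not use the Le Potier-Simpson estimate. In section \ref{secbounded} we bound semistable tensors in terms of the multiplicities of their torsion, and we bound the torsion that can appear in a limit. The idea of taking Harder-Narasimhan slopes as weights comes from the global boundedness theorems for torsion free sheaves in \cite{Sch2,GLSS,La3}. In section \ref{secgit} we compare stability with GIT by means of Maclagan's theorem on monomial ideals \cite{Ma}, which Haiman and Sturmfels used to construct multigraded Hilbert schemes \cite{H-S}. In section \ref{secreduction} we prove semistable reduction by adding a framing and letting its parameter decrease to zero, in the spirit of Thaddeus \cite{Th}. The main theorem is proved in section \ref{sectheorem}.

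Finally, section \ref{secorth} extends the moduli spaces of orthogonal and symplectic sheaves of \cite{G-S} to Cohen-Macaulay families. For curves, forms with values in the dualizing sheaf were studied by Sorger \cite{So}.

\medskip
\noindent\textbf{Notation.}
Fibers are geometric fibers, and the dimension of a point is that of its closure. We write $f\prec g$ if $f(x)<g(x)$ for $x\gg0$. The symbol $(\preceq)$ means $\preceq$ for ``semistable'' and $\prec$ for ``stable''.

The Hilbert polynomial of a sheaf $F$ is $P_F(x)=\sum\alpha_i(F)x^i/i!$. If $F$ is pure of dimension $j$, its multiplicity is $\mult F=\alpha_j(F)$, and for $j\geq1$ its slope is $\mu(F)=\alpha_{j-1}(F)/\alpha_j(F)$. Harder-Narasimhan filtrations, $\mu_{\max}$ and $\mu_{\min}$ refer to this slope. We denote by $T_j(F)$ the largest subsheaf of dimension at most $j$, and put $G_j(F)=T_j(F)/T_{j-1}(F)$.

A set of sheaves on $\PP^N_k$, where the algebraically closed field $k$ may vary, is \textit{bounded} if its members have finitely many Hilbert polynomials and bounded regularity. Equivalently, they are fibers of one sheaf on $\PP^N_B$, with $B$ of finite type over $\ZZ$. Boundedness is preserved by taking kernels, images, cokernels, extensions, tensor products, the sheaves $T_j$, and subsheaves with a given Hilbert polynomial. On a bounded set, $\mult G_j$, $\mu_{\max}(G_j)$ and the number of local generators are bounded (see \cite{Gr} and \cite[\S1.7]{H-L2}).

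\section{Stability of tensors}
\label{secstability}

Let $S$ be a scheme of finite type over a noetherian universally Japanese ring, such as a field, $\ZZ$ or a complete discrete valuation ring. Fix a closed subscheme $X\subset\PP^N_S$, a coherent sheaf $D$ on $X$ which is flat over $S$, an integer $s\geq1$, and a Hilbert polynomial $P$ of degree $d\geq0$. Put $r=\alpha_d(P)$ and $r(F)=\alpha_d(F)$.

\begin{definition}[Tensor]
A tensor over a geometric point $\Spec k\to S$ is a pair $(E,\varphi)$, where $E$ is a coherent sheaf on $X_k$ with $P_E=P$, and $\varphi:E^{\otimes s}\to D_k$ is nonzero. An isomorphism of tensors is an isomorphism of sheaves which identifies the forms up to a scalar.
\end{definition}

A \textit{weighted filtration} $(E_\bullet,m_\bullet)$ is a chain
$$
0=E_0\subset E_1\subset\dots\subset E_t\subset E_{t+1}=E,
$$
not necessarily strict, with rational numbers $m_1,\dots,m_t\geq0$. It is \textit{trivial} if every $E_i$ with $m_i>0$ is $0$ or $E$. Put $\gr_i=E_i/E_{i-1}$ and $w_i=m_i+\dots+m_t$, with $w_{t+1}=0$. For $I=(i_1,\dots,i_s)$ put $w_I=w_{i_1}+\dots+w_{i_s}$. The \textit{pattern} of $\varphi$ is the set of those $I\in\{1,\dots,t+1\}^s$ such that $\varphi$ does not vanish on $E_{i_1}\otimes\dots\otimes E_{i_s}$. Let $\epsilon$ be the maximum of $w_I$ on the pattern. Given a polynomial $\delta\in\QQ[x]$ with $\delta\succ0$, define
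\begin{equation}
\label{Lambda}
\Lambda(E_\bullet,m_\bullet)=\sum_{i=1}^t m_i\Big(P_{E_i}-\frac{r(E_i)}{r}\widetilde P\Big)-\epsilon\,\delta,
\qquad \widetilde P=P-s\delta .
\end{equation}

\begin{definition}[Stability]
A tensor is $\delta$-(semi)stable if $\Lambda(E_\bullet,m_\bullet)\,(\preceq)\,0$ for all nontrivial weighted filtrations.
\end{definition}

In the situation of \cite{G-S}, $\Lambda$ is a positive multiple of the expression in their Definition 1.3. It vanishes on trivial filtrations. It does not change if we delete terms of weight zero, or merge equal terms adding their weights. If we add a constant to all the $w_i$ so that $\sum w_i\,r(\gr_i)=0$, and compute $\epsilon$ with these \textit{normalized} weights, then summation by parts gives
\begin{equation}
\label{normalized}
\Lambda=\sum_{i=1}^{t+1}w_iP_{\gr_i}-\epsilon\,\delta,
\end{equation}
and the sum has degree less than $d$.

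A weighted filtration of a semistable tensor is \textit{admissible} if $\Lambda=0$. Delete its terms of weight zero. If $w_I=\epsilon$, then lowering any entry of $I$ takes us out of the pattern, so $\varphi$ induces a form on $\gr_{i_1}\otimes\dots\otimes\gr_{i_s}$. The sum of these forms makes $\bigoplus\gr_i$ a tensor, called an \textit{admissible degeneration} of $(E,\varphi)$. Two semistable tensors are \textit{S-equivalent} if they have isomorphic admissible degenerations. It will follow from the construction that this is an equivalence relation.

A \textit{family} parametrized by a locally noetherian $S$-scheme $T$ consists of a $T$-flat coherent sheaf $E_T$ on $X_T$, a line bundle $L_T$ on $T$, and a homomorphism $E_T^{\otimes s}\to D_T\otimes L_T$ whose fibers are tensors. The moduli functor sends $T$ to the set of isomorphism classes of families with semistable fibers.

In the proofs we need two small generalizations. First, parameters are taken in the field $\FF=\QQ(\sqrt x)$, ordered by $\prec$, and we evaluate them only at perfect squares. Second, we allow \textit{systems} $(E,\varphi_\bullet)$ of finitely many nonzero forms $\varphi_v:E^{\otimes s_v}\to D_v$, each defined up to a scalar, with parameters
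\begin{equation}
\label{parameters}
\delta_v\in\FF,\qquad \delta_v\succeq0,\qquad \delta_v=o(x^d).
\end{equation}
For a system we put $D=\bigoplus D_v$, and replace $\epsilon\delta$ and $s\delta$ by $\sum\epsilon_v\delta_v$ and $\sum s_v\delta_v$. Then $\Lambda=o(x^d)$. By (\ref{normalized}), a polynomial $\delta$ of degree at least $d$ gives $\Lambda$ the same sign as
$$
\eta=x^{d-1/2}
$$
does. We make this replacement when constructing the moduli space, so that (\ref{parameters}) holds.

For each $t$, the hyperplanes $w_I=w_{I'}$ divide the cone of weights $m_\bullet$ into finitely many rational polyhedral cones. On each of them $\Lambda$ is linear, whatever the patterns are (compare \cite[Lemma 1.4]{G-S}). We fix finitely many generators of each cone, and call them \textit{basic weights}.

\begin{lemma}
\label{generization}
Semistability of a system is invariant under extension of the algebraically closed ground field. In a family, it passes from a point to its generizations.
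\end{lemma}

\begin{proof}
A filtration over an extension of $k$ is defined over a finitely generated $k$-algebra, and a general specialization has the same Hilbert polynomials and patterns. For the second statement we may work over a discrete valuation ring, and assume that a destabilizing filtration is defined over its fraction field. The flat limit of this filtration has the same Hilbert polynomials. Its patterns can only be smaller, because $D$ is flat. Hence it destabilizes the special fiber.
\end{proof}

\begin{theorem}
\label{mainthm}
Let $X$, $D$, $s$ and $P$ be as above, let $\delta\succ0$ be a rational polynomial, and put $e=\min\{\deg\delta,d\}$.
\begin{enumerate}
\item The functor of $\delta$-semistable tensors is corepresented by a scheme $\FM_\delta$, separated and locally of finite type over $S$. Its geometric points are the S-equivalence classes, and an open subscheme parametrizes the isomorphism classes of $\delta$-stable tensors.
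\item The closure of any quasi-compact subset of $\FM_\delta$ is projective over $S$. In particular, so is every irreducible component.
\item If $s=1$, or if no fiber of $D$ has an associated point of dimension less than $e$, then $\FM_\delta$ is projective over $S$.
\item Let $S$ be the spectrum of an algebraically closed field and let $s\geq2$. If $D$ has an associated point of dimension $d$ and one of dimension less than $e$, then $\FM_\delta$ is not of finite type for some $P$ of degree $d$.
\end{enumerate}
\end{theorem}

The proof is given in section \ref{sectheorem}.

\begin{remark}
\label{closed}
The proof also shows that any closed subfunctor has a moduli space, finite over $\FM_\delta$, for which (1)--(3) hold. This covers the forms $(E^{\otimes s})^{\oplus c}\to(\det E)^{\otimes b}\otimes D_u$ of \cite{G-S}, with $u$ in a parameter scheme $R$ of finite type. Take $S=\operatorname{Pic}^{\deg E}(X)\times R$, and let $D$ have fiber $(L^{\otimes b}\otimes D_u)^{\oplus c}$ at $(L,u)$. The condition $\det E\cong L$ is closed.
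\end{remark}

\section{Boundedness}
\label{secbounded}

The goals of this section are theorem \ref{bounded} and proposition \ref{limits}. We begin with the known results that we need. Parts (1) and (2) below are contained in \cite[Theorem 4.4]{La1}. In positive characteristic, part (3) follows from \cite[Theorem 2.1]{M-R} and \cite[Theorem 6.1]{La1}.

\begin{theorem}
\label{langer}
Fix a constant $C$.
\begin{enumerate}
\item Pure sheaves on $\PP^N$ with given Hilbert polynomial and $\mu_{\max}\leq C$ form a bounded set.
\item Reflexive sheaves on $\PP^n$, $n\geq2$, with given $\alpha_n$ and $\alpha_{n-1}$, with $\alpha_{n-2}\geq-C$ and with $\mu_{\max}\leq C$, form a bounded set.
\item On $\PP^n$, a tensor product of slope semistable torsion free sheaves is slope semistable modulo torsion.
\end{enumerate}
\end{theorem}

\begin{lemma}[Simpson]
\label{projection}
Let $F$ be pure of dimension $n\geq1$, and let $p$ be a linear projection to $\PP^n$ whose center misses the support of $F$. Then $p_*F$ is torsion free, with the same Hilbert polynomial as $F$. Its $\mu_{\max}$ and $\mu_{\min}$ differ from those of $F$ by at most $\mult F$.
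\end{lemma}

\begin{proof}
The first statement is clear. The remaining coordinates act by maps $p_*F\to p_*F(1)$. If two consecutive Harder-Narasimhan slopes of $p_*F$ differ by more than $1$, the corresponding term of the filtration is preserved by these maps, so it comes from a subsheaf of $F$. Apply this to the first and to the last such gap (see \cite[\S3.3]{H-L2}).
\end{proof}

\begin{lemma}
\label{maclagan}
Let $\Sigma$ be a set of tuples $(E;E_1,\dots,E_t)$, where $t$ is fixed, $E$ belongs to a bounded set and $E_i\subset E$. There are a finite subset $\Sigma_0\subset\Sigma$ and an integer $m_0$ with the following property. For each member of $\Sigma$ there is $(E';E'_\bullet)\in\Sigma_0$ with
$$
h^0(E_i(m))\leq P_{E'_i}(m)\qquad\text{for all $i$ and all $m\geq m_0$},
$$
and equality for some $i$ and some $m\geq m_0$ implies $P_{E_i}=P_{E'_i}$.
\end{lemma}

\begin{proof}
Maclagan's theorem \cite[Theorem 1.1]{Ma} says that among infinitely many monomial ideals of a polynomial ring, one contains another. With the ascending chain condition and Ramsey's theorem, it shows that every sequence of monomial ideals has a weakly decreasing subsequence. The same then holds for tuples of fixed length. So a set of such tuples has finitely many maximal elements, and every element is contained in one of them. Monomial ideals do not depend on the field.

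We may assume that all $E$ have the same Hilbert polynomial and are $a$-regular. Put $\Gamma=k[x_0,\dots,x_N](-a)^{P_E(a)}$. A basis of $H^0(E(a))$ gives surjections $\Gamma_m\to H^0(E(m))$ for $m\geq a$. Let $M_i\subset\Gamma$ be the initial submodule, for a fixed term order, of the preimage of $\bigoplus_m H^0(E_i(m))$. It is a tuple of monomial ideals, and
$$
\dim(\Gamma/M_i)_m=P_E(m)-h^0(E_i(m))\qquad(m\geq a).
$$
Let $\Sigma_0$ contain one representative of each maximal tuple $(M'_1,\dots,M'_t)$. Choose $m_0\geq a$ larger than the degrees of the generators of the $M'_i$ and the regularities of the $E'_i$. The inclusion $M_i\subset M'_i$ gives the inequality. If it is an equality in one degree $m\geq m_0$, it is so in all higher degrees.
\end{proof}

\begin{lemma}
\label{coefficients}
Fix $j\geq0$. Consider a set of sheaves $F$ with $T_j(F)=0$, on which all $\mult G_n(F)$ and $\mu_{\max}(G_n(F))$ are bounded above, and $\alpha_i(F)$ is bounded below for $i\geq j$. If $j=0$, the set is bounded. If $j\geq1$, then $\alpha_{j-1}(F)$ is bounded above, and so is the number of generators of the stalks of $F$ at points of dimension $j$.
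\end{lemma}

\begin{proof}
Let $G$ be the projection of $G_n(F)$ to $\PP^n$, as in lemma \ref{projection}. We claim that, if $i\geq 1$ and $\alpha_{i'}(G)$ is bounded for all $i'\geq i$, then $\alpha_{i-1}(G)$ is bounded above. This is clear for $i\geq n$. The coefficients lie in a discrete set, so we may assume that the bounded ones are constant. For $i=n-1$ we use $\alpha_{n-2}(G)\leq\alpha_{n-2}(G^{\vee\vee})$ and theorem \ref{langer}(2). For $i\leq n-2$, the same theorem shows that the sheaves $G^{\vee\vee}$ are bounded. By lemma \ref{maclagan} applied to the pairs $(G^{\vee\vee};G)$, each $P_G$ is at most one of finitely many polynomials having the same coefficients in degrees $\geq i$. This proves the claim.

Since $\alpha_i(F)=\sum_n\alpha_i(G_n(F))$, descending induction on $i$ now shows that all $\alpha_i(G_n(F))$ with $i\geq j$ are bounded. If $j=0$ we conclude by theorem \ref{langer}(1). If $j\geq1$, the claim bounds $\alpha_{j-1}(F)$ above.

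It remains to bound the number of generators of $G$ at a point $\xi$ of dimension $j$. If $n-j\leq1$, then $G$ is free at $\xi$. Otherwise $G^{\vee\vee}$ is bounded. On a general linear subspace of codimension $j$, the sheaf $G$ restricts to a subsheaf of the restriction of $G^{\vee\vee}$, with Hilbert polynomial determined by $\alpha_j(G),\dots,\alpha_n(G)$. These restrictions are therefore bounded. The subspace meets the closure of $\xi$, and the number of generators is upper semicontinuous.
\end{proof}

\begin{lemma}
\label{ideals}
For $D$ in a bounded set, one can choose ideals $J_0,\dots,J_{d-1}$ of $\SO_{\PP^N}$, also in a bounded set, such that
$$
\dim\SO/J_j\leq j,\qquad J_jD\cap T_j(D)=0.
$$
\end{lemma}

\begin{proof}
For one sheaf, take a high power of the annihilator of $T_j(D)$ and use the Artin-Rees lemma. For a family over an integral base, make this choice at the generic point and spread it out. By generic flatness and openness of purity, over a dense open set the formation of $T_j(D)$ commutes with restriction to fibers, and $T_j(D)\to D/J_jD$ remains injective. We conclude by noetherian induction.
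\end{proof}

We fix these ideals and put $J_d=0$. Note that $J_jT_j(D)=0$. For a system $(E,\varphi_\bullet)$ and $0\leq j\leq d$, put
$$
Q_j=G_j(E/J_jE).
$$
This is a quotient of $E$, zero or pure of dimension $j$, and it agrees with $E/J_jE$ at points of dimension $j$.

Suppose that the system is semistable for some parameters. Let $E_\bullet$ be a filtration, and let $w_1\geq\dots\geq w_{t+1}$ be real numbers with $\sum w_i\,r(\gr_i)=0$. Then
\begin{equation}
\label{weak}
\text{$w_I\leq0$ on all the patterns}\quad\Longrightarrow\quad\sum w_iP_{\gr_i}\preceq0.
\end{equation}
For rational weights this follows from (\ref{normalized}). It extends to real weights because the conditions on them define a rational polyhedral cone.

The \textit{radical} of the system is the subsheaf of sections on which all the forms vanish, in whichever slot they are placed. Applying (\ref{weak}) to a one step filtration with weights $(1,0)$, we find that
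\begin{equation}
\label{radical}
\text{the radical has no nonzero subsheaf of dimension less than $d$.}
\end{equation}

\begin{theorem}
\label{bounded}
Consider a set of systems with fixed $P$ and $s_v$, and with $D$ in a bounded set. Assume that each of them is semistable for some parameters, which may depend on the system. If the numbers $\mult G_j(E)$ are bounded, then the sheaves $E$ form a bounded set.
\end{theorem}

\begin{proof}
Write $T_j=T_j(E)$ and $G_j=G_j(E)$. By lemma \ref{coefficients} applied to $E/T_0$, it is enough to bound $\mu_{\max}(G_j)$ above for $1\leq j\leq d$. We use descending induction, so fix $j$ and assume this for the larger indices. The letter $C$ denotes constants independent of the system.

\step{1} \textit{A filtration of $E$.}
Put $A=J_{j-1}T_j$. When one argument lies in $A\cap T_{j-1}$, the forms take values in $J_{j-1}D\cap T_{j-1}(D)=0$. By (\ref{radical}), $A\cap T_{j-1}=0$, so $A\cong J_{j-1}G_j$. Choose a bounded $b$ such that $J_{j-1}(b)$ is globally generated. Multiplication by a general section gives an injection
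\begin{equation}
\label{embed}
G_j(-b)\hookrightarrow A.
\end{equation}
It is therefore enough to bound $\mu_{\max}(A)$.

By lemma \ref{coefficients} applied to $E/T_j$, the stalks of $E$ at points of dimension $j$ have a bounded number of generators. Hence $\mult Q_j$ is bounded if $j<d$, and it equals $r$ if $j=d$.

Let $A^+\subset A$ be the part of the Harder-Narasimhan filtration with positive slopes. Let $Q^-$ be the quotient of $Q_j$ by the part with nonnegative slopes, and let $K$ be the kernel of $E\to Q^-$. Comparing slopes, we have $A^+\subset K$. Refine $A^+\subset K\subset E$ using the Harder-Narasimhan filtrations of $A^+$ and $Q^-$. We obtain a filtration $E_\bullet$ of bounded length, with $E_h=A^+$ and $E_{h+1}=K$. For $i\neq h+1$, the sheaf $\gr_i$ is pure of dimension $j$. Call its multiplicity $e_i$ and its slope $\lambda_i$, and put $e_{h+1}=\lambda_{h+1}=0$. The $\lambda_i$ are decreasing.

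\step{2} \textit{We have $\sum e_i\lambda_i\geq-C$. If $j=d$, also $\sum e_i\lambda_i\leq C$.}
The sum is $\alpha_{j-1}(A^+)+\alpha_{j-1}(Q^-)$, and
$$
\alpha_{j-1}(P)=\alpha_{j-1}\big(K/(K\cap T_j)\big)+\alpha_{j-1}(K\cap T_j)+\alpha_{j-1}(Q^-).
$$
The first term is bounded above by lemma \ref{coefficients}, since $K/(K\cap T_j)$ is a subsheaf of $E/T_j$ whose coefficients in degrees $\geq j$ are bounded. Every subsheaf of $A$ has $\alpha_{j-1}\leq\alpha_{j-1}(A^+)$. By (\ref{embed}) and the bound on $\mult G_{j-1}$, the second term is at most $\alpha_{j-1}(A^+)+C$. This gives the lower bound. If $j=d$, then $A\subset G_d=Q_d$, and the sum is at most $\alpha_{d-1}(G_d)\leq\alpha_{d-1}(P)$.

\step{3} \textit{On all the patterns, $\lambda_I\leq C$.}
This is clear if all entries of $I$ exceed $h$. Otherwise one argument of the form lies in $A$. Its values then lie in $D'=J_{j-1}T_j(D)$, which is pure of dimension $j$ and belongs to a bounded set. If another argument lies in $J_jE$, the value is in $J_jT_j(D)=0$. As $D'$ is pure, the form factors through a nonzero map
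$$
F_{i_1}\otimes\dots\otimes F_{i_{s_v}}\too D',
$$
where $F_i=E_i$ for $i\leq h$, and $F_i$ is the image of $E_i$ in $Q_j$ for $i>h$. These sheaves are pure of dimension $j$, have bounded multiplicity, and satisfy $\mu_{\min}(F_i)\geq\lambda_i$. Project all of them and $D'$ to $\PP^j$. Lemma \ref{projection} and theorem \ref{langer}(3) give $\lambda_I\leq\mu_{\max}(D')+C$.

\step{4} \textit{Conclusion.}
Suppose that $\mu_{\max}(A)\to\infty$ along a sequence of systems, and put $M=\max|\lambda_i|$. Passing to a subsequence, we may assume that $t$, $h$, the $e_i$ and the patterns are constant, and that $\lambda_i/M$ converges to a number $w_i$. Then $w_{h+1}=0$ and $\max|w_i|=1$. By step 3, $w_I\leq0$ on the patterns. By step 2, $\sum e_iw_i\geq0$, with equality if $j=d$. In all cases $\sum w_i\,r(\gr_i)=0$.

Thus (\ref{weak}) gives $\sum w_iP_{\gr_i}\preceq0$ for each system in the sequence. This polynomial has degree at most $j$, and its coefficient $\alpha_j=\sum e_iw_i$ is nonnegative. So this coefficient is zero, and the next one gives $\sum e_iw_i\lambda_i\leq0$. Dividing by $M$ and taking the limit we get $\sum e_iw_i^2\leq0$, a contradiction.
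\end{proof}

\begin{corollary}
\label{boundedcase}
Under either hypothesis of theorem \ref{mainthm}(3), the $\delta$-semistable tensors form a bounded set.
\end{corollary}

\begin{proof}
Put $T=T_{d-1}(E)$. If $s=1$, then $T$ embeds in $D$ by (\ref{radical}), so $\mult G_j(E)\leq\mult G_j(D)$ for $j<d$. If $T_{e-1}(D)=0$, then $T_{e-1}(E)$ lies in the radical, so it vanishes. For $e=d$ this says that $T=0$. For $e<d$, the filtration $T\subset E$ gives $P_T\preceq s\delta$, so $T$ is zero or pure of dimension $e$ with bounded multiplicity. In all cases theorem \ref{bounded} applies.
\end{proof}

For general $D$ the multiplicities are unbounded. The next result controls them under specialization.

\begin{proposition}
\label{limits}
Fix $P$, the $s_v$ and an integer $\nu\geq1$. Consider families of systems over discrete valuation rings, such that the special fiber of $D$ lies in a given bounded set, the generic fiber of $E$ is locally generated by $\nu$ elements, and the special system is semistable for some parameters. Then the special fibers of $E$ form a bounded set.
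\end{proposition}

\begin{proof}
Let $R$ be the ring and $\varpi$ a uniformizer. After an extension, we may assume that the residue field $k$ is algebraically closed. We have
$$
\mult G_j(E_k)=\sum_{\dim\xi=j}\deg(\overline\xi)\,\len H^0_\xi(E_k),
$$
where $H^i_\xi$ denotes local cohomology of the stalk at $\xi$. By (\ref{radical}), for $j<d$ only associated points of $D_k$ contribute, and their number and degrees are bounded. By theorem \ref{bounded}, it is enough to bound $\len H^0_\xi(E_k)$ at such a point. Let $B$ be the regular local ring of $\PP^N_R$ at $\xi$.

\step{1} \textit{Cutting down a module.}
Let $M$ be a finite $B$-module without $\varpi$-torsion. Then $H^0_\xi(M/\varpi M)$ is the kernel of $\varpi$ on $H^1_\xi(M)$. Let $\ell\geq1$ be at least its length. Let $f$ be an element of the maximal ideal of $B/\varpi$ which lies in no nonmaximal associated prime of $M/\varpi M$. We construct a quotient $M'$ of $M$, without $\varpi$-torsion, such that:
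\begin{enumerate}
\item[(a)] $M'/\varpi M'$ is a quotient of $M/(\varpi,f^\ell)M$ by a module of finite length;
\item[(b)] $H^0_\xi(M/\varpi M)\to H^0_\xi(M'/\varpi M')$ is injective.
\end{enumerate}

By local duality, $H^1_\xi(M)$ is the Matlis dual of $H=\Ext_B^{\dim B-1}(M,B)$. Hence $H/\varpi H$ has length at most $\ell$, and its zeroth Fitting ideal over $B/\varpi$ contains $f^\ell$. Fitting ideals commute with base change. So there is $g\in B$, with $g\equiv f^\ell$ modulo $\varpi$, which kills $H$ and therefore $H^1_\xi(M)$. Let $M'$ be $M/gM$ modulo its $\varpi$-power torsion.

At a nonmaximal prime of the support of $M$ containing $\varpi$ and $g$, the sequence $\varpi,g$ is $M$-regular, and hence so is $g,\varpi$. It follows that the torsion removed has finite length, which is (a). It also follows that the kernel of $g$ on $M$ has dimension at most one. Thus $g:H^1_\xi(M)\to H^1_\xi(gM)$ is surjective. Its composition with $H^1_\xi(gM)\to H^1_\xi(M)$ is zero, so the latter map is zero. Therefore $H^1_\xi(M)$ injects into $H^1_\xi(M/gM)=H^1_\xi(M')$, and this gives (b).

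\step{2} \textit{The stalk $D_\xi$ has a quotient $\overline M$ without $\varpi$-torsion, such that $\overline M/\varpi\overline M$ has bounded length and $H^0_\xi(D_k)$ injects into it.}
Put $D^0=D_k$ and $D^{i+1}=D^i/f_i^{\ell_i}D^i$. Here $\ell_i=1+\len H^0_\xi(D^i)$, and $f_i$ is a form of degree $\deg(\overline\xi)$ which vanishes on $\overline\xi$ and at no associated point of $D^i$ outside $\overline\xi$. It exists because forms of this degree cut out $\overline\xi$ as a set. By induction, each $D^i$ lies in a bounded set. After at most $N$ steps, $D^i_\xi$ has finite, hence bounded, length.

Apply step 1 successively with $f_i$ and $\ell_i$, starting from $M^0=D_\xi$. By (a), $M^i/\varpi M^i$ is a quotient of $D^i_\xi$ by a module of finite length, so the hypotheses of step 1 hold each time. By (b), the last module has the required properties.

\step{3} \textit{The bound.}
Composing the forms with $D_\xi\to\overline M$, we obtain a map
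$$
E_\xi\too\bigoplus_v\Hom_B\big(E_\xi^{\otimes(s_v-1)},\overline M\big)^{\oplus s_v},
$$
with one component for each slot. Let $\overline E$ be its image. A finite $B$-module $F$ of dimension at most one and without $\varpi$-torsion satisfies
$$
\len(F/\varpi F)=\sum_{\fp}\len(F_\fp)\,\len\big(B/(\fp+\varpi B)\big),
$$
where $\fp$ runs over its minimal primes. These primes do not contain $\varpi$, so $E_\fp$ is generated by $\nu$ elements. Applying the formula to $\overline E$ and $\overline M$, we get
$$
\len(\overline E/\varpi\overline E)\leq\Big(\sum_v s_v\nu^{s_v-1}\Big)\len(\overline M/\varpi\overline M).
$$
Finally, let $u\in H^0_\xi(E_k)$ map to zero in $\overline E/\varpi\overline E$. With $u$ as one argument, the forms of the special fiber take values in $H^0_\xi(D_k)$, and these values vanish in $\overline M/\varpi\overline M$. By step 2 they are zero, so $u=0$ by (\ref{radical}). Hence $H^0_\xi(E_k)$ has bounded length.
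\end{proof}

\section{GIT construction}
\label{secgit}

We first reduce the stability condition on a bounded set to finitely many inequalities. Bounded sets are assumed to be closed under isomorphism and extension of the ground field.

\begin{lemma}
\label{finite}
Let $\SB$ be a bounded set of systems. There are a finite set $\Sigma_0$ of filtrations of members of $\SB$ and an integer $m_0$ with the following property. For each filtration $E_\bullet$ of a member of $\SB$, there are subsheaves $\overline E_i\supset E_i$ of $E$ and a filtration $E'_\bullet$, obtained from an element of $\Sigma_0$ by repeating terms, such that:
\begin{enumerate}
\item $E_\bullet$ and $E'_\bullet$ have the same patterns, and $r(E_i)=r(E'_i)$;
\item $h^0(\overline E_i(m))\leq P_{E'_i}(m)$ for $m\geq m_0$, and equality for one such $m$ implies $P_{\overline E_i}=P_{E'_i}$.
\end{enumerate}
In particular, $\Lambda(E_\bullet,m_\bullet)\preceq\Lambda(E'_\bullet,m_\bullet)$ for all weights and parameters.
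\end{lemma}

\begin{proof}
For $F\subset E$ and $0\leq j\leq d$, take the saturation in $Q_j$ of the image of $F$. Let $\overline F$ be the intersection of the preimages in $E$ of these saturations. This is a closure operation, and $r(\overline F)=r(F)$. If $\overline F\subsetneq\overline{F'}$, then the multiplicity of the image in some $Q_j$ increases. So strict chains of closed subsheaves have bounded length.

Closure preserves patterns. Indeed, suppose that a form vanishes on $F_1\otimes\dots\otimes F_s$, but has nonzero image $G$ on $\overline F_1\otimes\dots\otimes\overline F_s$. Let $\xi$ be a point of the support of $G$ of dimension $j=\dim G\leq d$. At $\xi$ we have $\overline F_i\subset F_i+J_jE$. Hence $G_\xi\subset(J_jD\cap T_j(D))_\xi=0$, a contradiction.

Divide the strict chains of closed subsheaves into finitely many classes, according to their length, their patterns and the numbers $r(\overline E_i)$. Now apply lemma \ref{maclagan} to each class.
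\end{proof}

Applying the lemma to a single system, we obtain the following.

\begin{corollary}
\label{test}
Each system has a finite list of weighted filtrations such that, for any parameters, it is semistable if and only if $\Lambda\preceq0$ on the list.
\end{corollary}

\begin{proof}
Take the elements of $\Sigma_0$ with the basic weights.
\end{proof}

We now recall the parameter space of \cite[\S3]{G-S}. Let $m$ be large, so that the direct image $H_v$ of $D_v(s_vm)$ on $S$ is locally free and commutes with base change. Let $V$ be a free module of rank $P(m)$. Consider the Quot scheme of quotients $V\otimes\SO_X(-m)\to E$ with $P_E=P$, and its product over $S$ with the projective bundles of lines in $\sHom(V^{\otimes s_v},H_v)$. Let $Z$ be the locus where each map $V^{\otimes s_v}\otimes\SO_X(-s_vm)\to D_v$ factors through $E^{\otimes s_v}$. It is a closed subscheme because $D_v$ is flat \cite[Lemma 3.1]{G-S}. The scheme $Z$ is projective over $S$, and it carries a family of systems and an action of $\slv$.

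A point of $Z$ is \textit{good} if $E$ is $m$-regular and $V\to H^0(E(m))$ is bijective. Good points form an open set. Their orbits correspond to the isomorphism classes of $m$-regular systems.

For $l\gg m$ put
$$
c=\frac{\widetilde P(l)}{\widetilde P(m)},\qquad\kappa_v=c\,\delta_v(m)-\delta_v(l).
$$
Let $\mathcal L$ be the linearized $\QQ$-line bundle $\det H^0(E(l))\otimes\bigotimes_v\SO_v(\kappa_v)$, where $\SO_v(1)$ comes from the $v$-th projective bundle. By (\ref{parameters}), $\kappa_v>0$ if $\delta_v\succ0$ and $l$ is large. So $\mathcal L$ is ample when all the parameters are positive.

Given a weighted filtration $(V_\bullet,m_\bullet)$ of $V$ with positive weights, let $E_{V_i}$ be the image of $V_i\otimes\SO(-m)$ in $E$. For fixed $m$ these sheaves form a bounded set. For $l\gg m$, the Hilbert-Mumford weight of a corresponding one-parameter subgroup is a positive multiple of
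\begin{equation}
\label{theta}
\theta(V_\bullet,m_\bullet)=\sum_i m_i\big(c\dim V_i-P_{E_{V_i}}(l)\big)-\sum_v\kappa_v\,\epsilon_v(E_{V_\bullet},m_\bullet).
\end{equation}
This is the computation of \cite[Proposition 3.4]{G-S}, which uses nothing about $X$ or $D$. The Quot scheme contributes $\sum m_i(P(l)\dim V_i-P(m)P_{E_{V_i}}(l))$, the bundle $\SO_v(1)$ contributes $s_v\sum m_i\dim V_i-P(m)\epsilon_v$, and $P(l)+\sum s_v\kappa_v=cP(m)$. When $\mathcal L$ is ample, a point is GIT-(semi)stable if and only if $\theta\,(\leq)\,0$ for all nontrivial filtrations of $V$.

If $\dim V_i=P_{E_{V_i}}(m)$ for all $i$, then substitution in (\ref{Lambda}) gives
\begin{equation}
\label{comparison}
\theta=c\,\Lambda(m)-\Lambda(l),\qquad\text{where }\Lambda=\Lambda(E_{V_\bullet},m_\bullet).
\end{equation}
For a fixed $\Lambda\in\FF$ with $\Lambda=o(x^d)$, the number $c\Lambda(m)-\Lambda(l)$ has the sign of $\Lambda$ when $m\gg0$ and $l\gg m$.

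\begin{proposition}
\label{git}
Let $\SB$ be a bounded set of systems, semistable for given parameters.
\begin{enumerate}
\item The terms of positive weight in their admissible filtrations form a bounded set.
\item For $m\gg0$ and $l\gg m$, these terms and the members of $\SB$ are $m$-regular, and $\theta\leq0$ at every good point whose system is in $\SB$. Equality holds if and only if $(E_{V_\bullet},m_\bullet)$ is admissible and $V_i=H^0(E_{V_i}(m))$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the notation of lemma \ref{finite}. Let $\ST$ be the set of subsheaves of members of $\SB$ which have the Hilbert polynomial of a term of an element of $\Sigma_0$. It is bounded. If $(E_\bullet,m_\bullet)$ is admissible, then $0=\Lambda(E_\bullet,m_\bullet)\preceq\Lambda(E'_\bullet,m_\bullet)\preceq0$. Since $P_{E_i}\preceq P_{E'_i}$, this forces $E_i\in\ST$ whenever $m_i>0$, and (1) follows.

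Take $m\geq m_0$ such that the members of $\SB$ and $\ST$ are $m$-regular. Choose $m$ and $l$ so that $c\Lambda'(m)-\Lambda'(l)$ has the sign of $\Lambda'=\Lambda(E'_\bullet,m_\bullet)$, for all $E'_\bullet\in\Sigma_0$ and all basic weights. All these $\Lambda'$ are $\preceq0$. By linearity on the cones, the same statement then holds for all weights.

Given $V_\bullet$, apply lemma \ref{finite} to $E_i=E_{V_i}$. The patterns agree, so
$$
\theta=\big(c\Lambda'(m)-\Lambda'(l)\big)+\sum_i m_i\Big(c\big(\dim V_i-P_{E'_i}(m)\big)+P_{E'_i}(l)-P_{E_i}(l)\Big).
$$
At a good point, $\dim V_i\leq h^0(\overline E_i(m))\leq P_{E'_i}(m)$. For fixed $m$, the polynomials $P_{E'_i}-P_{E_i}$ are finite in number and have no term of degree $\geq d$, while $c$ grows like $l^d$. So for $l$ large, the $i$-th summand is negative whenever $\dim V_i<P_{E'_i}(m)$.

If $\dim V_i=P_{E'_i}(m)$, then $P_{\overline E_i}=P_{E'_i}$ and $V_i=H^0(\overline E_i(m))$. The sheaf $\overline E_i$ lies in $\ST$, so $\overline E_i(m)$ is globally generated. Hence $E_i=\overline E_i$, and the summand is zero.

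Thus $\theta\leq0$, and equality implies that $V_i=H^0(E_i(m))$ and $\Lambda(E_\bullet,m_\bullet)=\Lambda'=0$. The converse follows from (\ref{comparison}).
\end{proof}

We say that such a pair $(m,l)$ is \textit{adapted} to $\SB$. Assume now that all the parameters are positive. By Seshadri \cite{Se}, there is a surjective categorical quotient
$$
\pi:Z^{ss}\too Z\git\slv,
$$
whose target is projective over $S$. It is also a categorical quotient over every open set, and it sends closed invariant sets to closed sets. Each geometric fiber of $\pi$ contains a unique closed orbit, which lies in the closure of all its orbits. This orbit is reached from any point of the fiber as the limit of a one-parameter subgroup of weight zero \cite[Theorem 1.4]{Ke}. Conversely, every such limit stays in the fiber.

\begin{corollary}
\label{saturated}
Assume that the parameters are positive, and let $(m,l)$ be adapted to $\SB$. Let $z$ be a good point whose system is in $\SB$. The limits of $z$ under one-parameter subgroups of weight zero are good, and their systems are exactly its admissible degenerations. Every point of the fiber of $\pi$ through $z$ is good and has a semistable system.
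\end{corollary}

\begin{proof}
The limit of the quotient is $\bigoplus V_i/V_{i-1}\otimes\SO(-m)\to\bigoplus E_{V_i}/E_{V_{i-1}}$, by \cite[Lemma 4.4.3]{H-L2}. The limit of each form retains its components with $w_I=\epsilon_v$. The first statement therefore follows from proposition \ref{git}.

An admissible degeneration does not depend on $(m,l)$, so it gives a good GIT-semistable point for every adapted pair. Take any weighted filtration $(F_\bullet,m_\bullet)$ of it. For $m\gg0$, apply (\ref{comparison}) to $V_i=H^0(F_i(m))$. We get $c\Lambda(m)-\Lambda(l)\leq0$ for all $l\gg m$, and hence $\Lambda(m)\leq0$. So admissible degenerations are semistable.

In particular, the closed orbit in the fiber consists of good points with semistable system. Both properties pass to the other orbits, by openness and lemma \ref{generization}.
\end{proof}

\section{Semistable reduction}
\label{secreduction}

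\begin{theorem}
\label{reduction}
Let $R$ be a discrete valuation ring over $S$, with fraction field $K$, and let $(E_K,\varphi_K)$ be a family of $\delta$-semistable tensors over $\Spec K$. There are a discrete valuation ring $R'$ dominating $R$ and a family of $\delta$-semistable tensors over $R'$ whose geometric generic fiber is isomorphic to that of $(E_K,\varphi_K)$.
\end{theorem}

\begin{proof}
We may assume that $R$ is complete and $S=\Spec R$. Extend $E_K$ to an $R$-flat coherent sheaf $E_R$. After scaling, $\varphi_K$ is a primitive element of the finite free module $\Hom(E_R^{\otimes s},D)$. It is then nonzero on the special fiber, because $D$ is flat.

We consider systems with two forms, where $(s_1,D_1)=(s,D)$ and $(s_2,D_2)=(1,E_R)$. The triple $(E_R,\varphi,\mathrm{id})$ is a family of such systems. Call its generic fiber $y_K$ and its special fiber $y_0$. A \textit{limit} is the special fiber of a family of systems, over a discrete valuation ring dominating $R$, whose geometric generic fiber is isomorphic to $y_K$.

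For $\tau\in\FF$ with $0\preceq\tau\preceq1$, we use the parameters $(\tau\delta,(1-\tau)\eta)$ and speak of $\tau$-semistability. We mark the corresponding objects with a superscript $\tau$. Thus
$$
\Lambda^\tau=(1-\tau)\Lambda^0+\tau\Lambda^1.
$$
We have to find a $1$-semistable limit.

\step{1} \textit{The system $y_K$ is $\tau$-semistable for all $\tau$, and $y_0$ is $\tau$-semistable for some $\tau\succ0$.}
For both systems the second form is an isomorphism. Take a strict nontrivial filtration with normalized weights $w_1>\dots>w_{t+1}$. Then $\epsilon_2=w_1\geq0$, and $\Lambda^0=\sum w_iP_{\gr_i}-w_1\eta$. If $w_1>0$, this is negative because $\eta$ dominates the sum. If $w_1=0$, it is negative because the other weights are. The statement for $y_K$ follows, since $y_K$ is $1$-semistable. The statement for $y_0$ follows from corollary \ref{test}.

\step{2} \textit{There is a largest $\tau$ for which a $\tau$-semistable limit exists.}
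By proposition \ref{limits}, the limits which are $\tau$-semistable for some $\tau$ form a bounded set. Take $m$ so large that they and $y_K$ are $m$-regular. Let $z_K\in Z(K)$ be a good point with system $y_K$, and let $Y\subset Z$ be the closure of its orbit.

Every point of the special fiber of $Y$ gives a limit, because a discrete valuation ring joins it to the generic point of $Y$. Conversely, every $m$-regular limit comes from a good point of $Y$: choose a basis of $H^0(E(m))$ in the family that defines it. By lemma \ref{generization}, a $\tau$-semistable limit exists if and only if one of the finitely many generic points of the special fiber of $Y$ gives one. For each of these points, corollary \ref{test} shows that the set of such $\tau$ is empty or a closed interval with endpoints in $\FF$. The claim follows.

\step{3} \textit{The largest $\tau$ is $1$.}
Suppose not. By step 1 we have $0\prec\tau\prec1$, so both parameters are positive. Let $\SB$ consist of $y_K$ and the $\tau$-semistable limits. Let $\ST$ be the bounded set of terms of positive weight in their $\tau$-admissible filtrations. Strict filtrations with terms in $\ST$ have bounded length, so with basic weights they give finitely many values of $\Lambda^1$.

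Choose $(m,l)$ adapted to $\SB$ for the parameter $\tau$, and adapted to $y_K$ for the parameter $1$. We also require that $c^1\Lambda^1(m)-\Lambda^1(l)$ have the sign of $\Lambda^1$ for the finitely many values above. Define $z_K$ and $Y$ as in step 2, using this $m$.

For each integer $n\geq1$, the $\QQ$-line bundle $\mathcal L^\tau\otimes(\mathcal L^1)^{1/n}$ is ample, and $z_K$ is GIT-semistable for it by proposition \ref{git}. The quotient of $Y$ is projective over $R$ and has nonempty generic fiber. So the special fiber of $Y$ has a GIT-semistable point, and hence a GIT-semistable generic point. One of these generic points, say $z'$, serves for infinitely many $n$. At $z'$ we have
\begin{equation}
\label{perturbed}
\theta^\tau+\tfrac1n\,\theta^1\leq0
\end{equation}
for these $n$ and all filtrations of $V$. Letting $n\to\infty$, we see that $z'$ is GIT-semistable for $\mathcal L^\tau$.

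By the choice of $\tau$, there is a good point $z$ in the special fiber of $Y$ whose system is $\tau$-semistable. The quotient map for $\mathcal L^\tau$ sends $Y\cap Z^{ss}$ into the closure of $\pi(z_K)$, which is a section over $\Spec R$. Thus $z$ and $z'$ lie in the same fiber of $\pi$. By corollary \ref{saturated}, $z'$ is good and its system $y'$ is $\tau$-semistable. In particular $y'\in\SB$.

We claim that $\Lambda^1\preceq0$ on every $\tau$-admissible filtration of $y'$. We may assume that the filtration is strict with positive weights, so that its terms lie in $\ST$. Write its weights as a positive combination of basic weights of one cone. Each of these is again $\tau$-admissible, so it is enough to treat them. For the filtration $V_i=H^0(E_i(m))$ we have $\theta^\tau=0$, and (\ref{perturbed}) gives $\theta^1\leq0$. By (\ref{comparison}) and the choice of $(m,l)$, this means that $\Lambda^1\preceq0$.

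On the finite list of corollary \ref{test} for $y'$, each filtration therefore has either $\Lambda^\tau\prec0$, or $\Lambda^\tau=0$ and $\Lambda^1\preceq0$. So $y'$ is $\tau'$-semistable for some $\tau'\succ\tau$. This contradicts the choice of $\tau$.
\end{proof}

\section{Proof of theorem \ref{mainthm}}
\label{sectheorem}

We return to tensors, with the fixed parameter $\delta$. Let $\cS_a$ be the bounded set of semistable tensors whose sheaf is $a$-regular. Let $\SN_a\subset\cS_a$ consist of those whose admissible degenerations are all $a$-regular. By proposition \ref{git}(1), each $\cS_a$ is contained in some $\SN_{a'}$. We denote by $Z_a$ the set of good points of $Z$ whose tensor is in $\cS_a$.

\begin{proof}[Proof of parts (1)--(3)]
\mbox{}

\step{1} \textit{Semistability is an open condition.}
Fix $a$. By proposition \ref{limits}, there is $b\geq a$ such that a family of semistable tensors over a discrete valuation ring, with generic fiber in $\cS_a$, has special fiber in $\cS_b$. Let $(m,l)$ be adapted to $\cS_b$.

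We claim that if $z\in Z_a$ specializes to $z'\in Z^{ss}$, then $z'\in Z_b$. Join the two points by a discrete valuation ring. After extending it, theorem \ref{reduction} gives a semistable family with the same geometric generic fiber. This family defines a second morphism to $Z^{ss}$, whose closed point lies in $Z_b$. The two induced morphisms to $Z\git\slv$ agree generically, hence everywhere. By corollary \ref{saturated}, $z'$ is good and its tensor is semistable. By the choice of $b$, it lies in $Z_b$.

Let $Y_a$ be the union of the irreducible components of $Z^{ss}$ which meet $Z_a$. It is a closed invariant neighborhood of $Z_a$ in $Z^{ss}$. Its generic points are in $Z_a$ by lemma \ref{generization}, so the claim gives
\begin{equation}
\label{sandwich}
Z_a\subset Y_a\subset Z_b.
\end{equation}
Hence $Z_a$ is the $a$-regular locus of the interior of $Y_a$, and it is open. Locally on its base, any family has $a$-regular fibers for some $a$ and is induced by a morphism to the good locus of $Z$. So semistability is open in families.

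\step{2} \textit{Construction of $\FM_\delta$.}
Let $(m,l)$ be adapted to $\cS_a$. By step 1, $Z_a$ is open in $Z^{ss}$. Let $\FN_a$ be the complement of $\pi(Z^{ss}\setminus Z_a)$ in $Z\git\slv$. It is open, and we claim that $\pi^{-1}(\FN_a)$ is the set of good points with tensor in $\SN_a$. If the fiber through $z$ lies in $Z_a$, then all admissible degenerations of $z$ are $a$-regular, by corollary \ref{saturated}. Conversely, if they are, the closed orbit of the fiber lies in the invariant open set $Z_a$, and so does the whole fiber.

A family of tensors in $\SN_a$ gives local morphisms to $\pi^{-1}(\FN_a)$, by trivializing the direct image of $E(m)$. Two trivializations differ by a point of $\operatorname{GL}(V)$, and scalars act trivially on $Z$. So the compositions with $\pi$ glue. Conversely, a natural transformation from these families to a scheme gives an invariant morphism on $\pi^{-1}(\FN_a)$, which factors uniquely through $\FN_a$. Thus $\FN_a$ corepresents the functor of families in $\SN_a$, and does not depend on $(m,l)$.

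Taking $(m,l)$ adapted to $\cS_{a+1}$, we see that $\FN_a$ is an open subscheme of $\FN_{a+1}$. Put
$$
\FM_\delta=\bigcup_a\FN_a.
$$
This is an increasing union of quasi-projective $S$-schemes, so it is separated and locally of finite type. It corepresents the moduli functor, because a semistable family over a noetherian base lies in some $\SN_a$. By corollary \ref{saturated}, two tensors have the same image if and only if they have isomorphic admissible degenerations. By proposition \ref{git}, a point of $Z_a$ is GIT-stable if and only if its tensor is stable. This proves (1).

\step{3} \textit{Projectivity.}
A quasi-compact subset of $\FM_\delta$ lies in some $\FN_a$. Take $b$ as in step 1, take $a'$ with $\cS_b\subset\SN_{a'}$, and let $(m,l)$ be adapted to $\cS_{a'}$. By (\ref{sandwich}),
$$
\FN_a\subset\pi(Y_a)\subset\FN_{a'}.
$$
The middle set is closed in $Z\git\slv$, hence projective over $S$, hence closed in $\FM_\delta$. This proves (2). Under the hypotheses of (3), corollary \ref{boundedcase} gives $\FM_\delta=\FN_a$ for some $a$, so (3) follows from (2).

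A closed subfunctor cuts out closed invariant subschemes of the $\pi^{-1}(\FN_a)$. Their quotients are finite over $\FN_a$ and glue in the same way. This gives remark \ref{closed}.
\end{proof}

For the last part we need subsheaves with prescribed Hilbert polynomial.

\begin{lemma}
\label{quotient}
Let $F$ be a line bundle on a projective variety of dimension $d$ and degree $g$. Let $Q$ be a rational polynomial of degree $j<d$ with positive leading coefficient. For infinitely many integers $n>0$ there is a subsheaf $F'\subset F$ with $P_{F/F'}=nQ$.
\end{lemma}

\begin{proof}
Put $F_d=F$. Let $F_i$ be the restriction of $F_{i+1}$ to a general hyperplane $h_{i+1}=0$, and let $P_i$ be its Hilbert polynomial. Take integers $0=n_{j+1}\leq n_j\leq\dots\leq n_0$. Suppose that a subsheaf of $F$ surjects onto $F_{i+1}(-n_{i+1})$. Multiplication by a power of $h_{i+1}$ embeds $F_{i+1}(-n_i)$ in this quotient, and its preimage surjects onto $F_i(-n_i)$. Starting with $F\to F_{j+1}$, we arrive at a subsheaf $F'$ with
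$$
P_{F/F'}(x)=\sum_{i=0}^j\big(P_{i+1}(x-n_{i+1})-P_{i+1}(x-n_i)\big).
$$

The $i$-th summand has degree at most $i$, and $\alpha_i=g(n_i-n_{i+1})$. Equating the sum to $nQ$ therefore determines $n_j,\dots,n_0$ successively, as rational polynomials in $n$ without constant term. We claim that $n_i$ has degree $2^{j-i}$ and positive leading coefficient. This is clear for $i=j$. For $i<j$, the coefficient $\alpha_i$ of the $(i+1)$-th summand is $-gn_{i+1}^2/2$, plus terms of lower degree in $n$. That of the $(i+q)$-th summand has degree at most $(q+1)2^{j-i-q}$, which is less than $2^{j-i}$ for $q\geq2$. So $n_i=n_{i+1}^2/2$ up to lower terms, and the claim follows. For $n$ large and divisible, the $n_i$ are integers in the required order.
\end{proof}

\begin{proof}[Proof of part (4)]
Let $X'$ and $Y$ be the closures of associated points of $D$, of dimensions $d$ and $j<e$. For $b\gg0$ there is an injection
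$$
\SO_{X'}(-sb)\oplus\SO_Y(-sb)\hookrightarrow D.
$$
Let $P$ and $Q$ be the Hilbert polynomials of $\SO_{X'}(-b)$ and $\SO_Y(-b)$. For $n$ and $F'\subset\SO_{X'}(-b)$ as in lemma \ref{quotient}, put
$$
E=F'\oplus W,\qquad W=\SO_Y(-b)^{\oplus n}.
$$
Then $P_E=P$. Let $\varphi$ be the direct sum of the product on $F'$ and the diagonal form $(u^1,\dots,u^s)\mapsto\sum_{q=1}^n u^1_q\cdots u^s_q$ on $W$. As $n$ grows, these tensors form an unbounded set. So it is enough to show that they are semistable, for then $\FM_\delta\neq\FN_a$ for all $a$.

Take a filtration with normalized weights. There is exactly one index $h$ with $r(\gr_h)\neq0$. We have $w_h=0$, and $E_i\subset W$ for $i<h$. Since $(h,\dots,h)$ is in the pattern, $\epsilon\geq0$. Moreover,
\begin{equation}
\label{example}
\sum w_iP_{\gr_i}=\sum_{i<h}m_iP_{E_i}-\sum_{i\geq h}m_iP_{E/E_i}.
\end{equation}
The first sum on the right has degree at most $j<\deg\delta$. So $\Lambda\prec0$ if $\epsilon>0$.

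Suppose that $\epsilon=0$. Let $W_i$ be the image of $E_i$ in $W$, and let $\rho_i$ be its rank on $Y$. A coordinate projection embeds $W_i$ in $\SO_Y(-b)^{\oplus\rho_i}$. Hence $P_{W_i}\preceq\rho_iQ$ and $P_{E/E_i}\succeq(n-\rho_i)Q$. By (\ref{example}),
$$
\Lambda\preceq\sigma Q,\qquad\text{where }\sigma=\sum w_i(\rho_i-\rho_{i-1}).
$$
The inequality $\sigma\leq0$ is the well known semistability of the diagonal form, and we recall the argument. At the generic point of $Y$, Gaussian elimination gives two bases $(u_q)$ and $(u'_q)$ of $W$ adapted to the flag $W_\bullet$, one upper and one lower unitriangular. As $s\geq2$, the diagonal form takes the value $1$ on $(u_q,u'_q,\dots,u'_q)$. So the weights of these $s$ vectors have sum at most $\epsilon=0$. Adding over $q$ gives $s\sigma\leq0$.
\end{proof}

\begin{remark}
In part (2), irreducible components cannot be replaced by connected components. Take $X=\PP^2$, a point $o\in X$, $D=\SO_X\oplus\SO_o$, $s=2$ and $\delta=x$. By the proof above, $I_\Gamma\oplus\SO_o^{\oplus n}$ is semistable for every subscheme $\Gamma$ of length $n$. For fixed $n$ these tensors form a connected family.

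If $o\notin\Gamma$, add $\lambda f(o)g(o)$ to the second component of the form, where $f,g\in I_\Gamma$. By openness, the result is semistable for general $\lambda$. Put $\lambda=\varpi^{-2}$, and extend the family over $\varpi=0$ by multiplying $I_\Gamma$ by the ideal $(\varpi,I_o)$. The special fiber is $I_{\Gamma\cup\{o\}}\oplus\SO_o^{\oplus(n+1)}$, with its standard form. So all these tensors lie in a single connected component.
\end{remark}

\section{Orthogonal and symplectic sheaves}
\label{secorth}

Let $s=2$, and let $\varphi$ be symmetric or alternating. For $F\subset E$, let $F^\perp$ be the kernel of $E\to\sHom(F,D)$. The subsheaf $F$ is \textit{isotropic} if $F\subset F^\perp$. Since $\delta$ may have degree $d$, we can take $\delta=P/2$. With this choice, the comparison of \cite[Proposition 5.7]{G-S} holds for every $X$ and $D$.

\begin{proposition}
\label{isotropic}
The tensor $(E,\varphi)$ is $P/2$-(semi)stable if and only if
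\begin{equation}
\label{orthstable}
P_F+P_{F^\perp}\;(\preceq)\;P
\end{equation}
for all nonzero isotropic subsheaves $F$. In that case $E^\perp=0$.
\end{proposition}

\begin{proof}
Here $\widetilde P=0$, so $\Lambda=\sum w_iP_{\gr_i}-\epsilon P/2$ for any shift of the weights. The filtration $F\subset F^\perp\subset E$ with weights $(1,0,-1)$ has $\epsilon\leq0$. Hence $\Lambda\succeq P_F+P_{F^\perp}-P$, and (\ref{orthstable}) is necessary. Applied to $F=E^\perp$, it gives $E^\perp=0$.

Conversely, take a weighted filtration. For real $u$, let $E^u$ be the largest $E_i$ with $w_i\geq u$, or $0$ if there is none. Then
$$
2\Lambda=\int_{-\infty}^{\infty}\big(P_{E^u}+P_{E^{\epsilon-u}}-P\big)\,du.
$$
For all but finitely many $u$, the form vanishes on $E^u\otimes E^{\epsilon-u}$. The smaller of these two sheaves is then isotropic, and the larger is contained in its perpendicular. So the integrand is $\preceq0$. In the stable case it vanishes only when the two sheaves are $0$ and $E$, so $\Lambda=0$ only for trivial filtrations.
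\end{proof}

Now let $X\to S$ be flat, with Cohen-Macaulay fibers of pure dimension $d$. Let $L$ be a line bundle on $X$, and put $D=\omega_{X/S}\otimes L$. This sheaf is flat over $S$, and its fibers are pure of dimension $d$.

\begin{definition}
An orthogonal (respectively symplectic) sheaf is a tensor $(E,\varphi)$ with $E$ pure and $\varphi$ symmetric (respectively alternating), such that $E\to\sHom(E,D)$ is an isomorphism outside a closed subset of codimension at least two. It is (semi)stable if (\ref{orthstable}) holds for all nonzero isotropic subsheaves.
\end{definition}

In characteristic two, ``orthogonal'' refers here to symmetric bilinear forms and not to quadratic forms. For a smooth complex variety and $L=\omega_X^{-1}$, these are the objects of \cite[Theorem 5.9]{G-S}.

\begin{theorem}
Semistable orthogonal sheaves with Hilbert polynomial $P$ have a coarse moduli space of S-equivalence classes, projective over $S$. The same holds for symplectic sheaves.
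\end{theorem}

\begin{proof}
Being symmetric or alternating is a closed condition, by \cite[Lemma 3.1]{G-S}. By theorem \ref{mainthm}(3) and remark \ref{closed}, the $P/2$-semistable tensors of either kind have a projective moduli space. By proposition \ref{isotropic}, the map $E\to\sHom(E,D)$ is injective for each of them, so $E$ is pure. This map is an isomorphism in codimension one if and only if the two Hilbert polynomials agree in degrees $\geq d-1$.

As $E$ is pure, the sheaves $\mathcal Ext^i(E,D)$ with $i>0$ have dimension at most $d-2$ \cite[Lemma 2.2]{La3}. By Serre duality, the Hilbert polynomial of $\sHom(E,D)$ agrees in degrees $\geq d-1$ with $(-1)^d\chi(E\otimes L^{-1}(-x))$. This polynomial is locally constant in families. So the remaining condition is open and closed, and remark \ref{closed} applies again.
\end{proof}

\end{document}
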